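\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\IA{\mathbb{A}}
\def\IB{\mathbb{B}}
\def\IC{\mathbb{C}}
\def\IR{\mathbb{R}}
\def\HH{\mathcal{H}^1}
\def\DD{\mathcal{D}}
\newcommand{\rang}{\operatorname{range}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Sets of Separating Points for Simple Computable Planar Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zheng and Rettinger showed that five natural classes of simple computable curves of finite length form a chain in which each class covers a point missed by the preceding one. We determine how large the sets of such points can be, and we find two opposite behaviours. For the two lower steps of the chain, almost every point of a suitable curve is separating. In particular, there is a curve with a computable length-normalized parametrization, almost every point of which lies only on computable paths of infinite or Martin-L\"of random length. For the two upper steps, the separating points of a suitable curve are exactly its weakly generic points, but all separating points in the plane together form a set of Hausdorff dimension zero. The upper bound follows from a covering theorem: every totally disconnected, effectively closed subset of a computable continuum of finite length lies on an injective computable path of finite length.
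\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A simple curve of finite length can be given as a compact set, as the range of a continuous function, as the range of an injective one, or by a motion of constant speed. In classical geometry the choice does not matter. Once the description is required to be computable, it does. The four descriptions lead to classes $\IC_K$, $\IC_R$, $\IC_M$ and $\IC_N$ of computable curves, and the computable curves of computable length form a fifth class $\IC_C$. They satisfy
\begin{equation}\label{chain}
\IC_C\subseteq\IC_N\subseteq\IC_M\subseteq\IC_R\subseteq\IC_K .
\end{equation}

Gu, Lutz and Mayordomo characterized the points that lie on computable curves of finite length \cite{GLM06}. In \cite{GLM11} they showed that $\IC_M\neq\IC_R$, and they asked whether every such point also lies on a computable curve of computable length. Zheng and Rettinger \cite{ZR12} answered this question. They showed that every step of \eqref{chain} is \emph{point-separable}: some point lies on a curve of the larger class and on no curve of the smaller one. McNicholl \cite{McN13} constructed a point on a non-simple computable curve of finite length which lies on no injective computable path. In \cite{ZR12}, the lowest step is separated by a category argument, and each of the other three by a priority construction of one point. These results do not tell us whether the classes differ on a substantial part of any curve.

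In this paper we show that the answer depends on the step. The two lower steps can be separated almost everywhere. There is a curve in $\IC_N$ which meets every curve of $\IC_C$ in a set of length zero, and there is a $C^1$ graph in $\IC_M$ which meets every curve of $\IC_N$ in a set of length zero. The first example has a quantitative form. For every left computable $\alpha>0$ there is a curve of length $\alpha$ in $\IC_N$ such that a computable path of finite length $\beta$ can cover a positive part of it only if $\alpha$ is Solovay reducible to $\beta$. So the points asked for in \cite{GLM11} can force the length to be as hard to approximate as a left computable number can be.

For the two upper steps nothing of this kind is possible. The points which lie on a curve of $\IC_K$, or on an arbitrary computable path of finite length, but on no curve of $\IC_M$, form a set of Hausdorff dimension zero. More precisely, such a point must be weakly generic on its curve. We show that this condition is exact, by constructing for each of the two steps a curve on which every weakly generic point is separating.

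Our covering theorem is an effective version, with a length bound, of the Denjoy--Riesz theorem that a totally disconnected compact planar set lies on an arc (see \cite{MK19}). Its proof uses the familiar devices of doubling a tree and uncrossing a tour. Lengths are amortized along flat pieces, as in Jones's traveling salesman theorem \cite{Jon90} and its computable version \cite{GLM06}, where the paths need not be injective. Short detours around totally disconnected sets of finite length also appear in \cite{KKR19}. The zigzags and folds in our examples are taken from \cite{GLM11,ZR12}, and the estimate in Theorem~\ref{thm-solovay} follows the classical treatment of lacunary series on sets of positive measure \cite{Zyg02}.

Section~\ref{sec-def} contains the definitions and the statement of the main theorem. Section~\ref{sec-cover} proves the covering results, which limit the sets of separating points. Section~\ref{sec-normal} treats the two lower steps of \eqref{chain}. Section~\ref{sec-fold} treats the two upper steps and completes the proof.

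\section{Computable Curves and Separating Points}\label{sec-def}

A \emph{path} is a continuous function $g:[0,1]\to\IR^2$. Its length $l(g)$ is the supremum of the lengths of the inscribed polygons. A \emph{curve} is the range of an injective path of finite length. A \emph{continuum} is a compact connected set with more than one point. We write $\HH$ for one-dimensional Hausdorff measure, which we also call length, $\lambda$ for Lebesgue measure on $\IR$, and $\|\cdot\|$ for the supremum norm. Polygonal objects are \emph{rational} if their vertices are.

For computable analysis we refer to \cite{Wei00}. A compact set is \emph{computable} if we can compute, for each $n$, a finite set of rational points within Hausdorff distance $2^{-n}$ of it. A set is \emph{effectively closed} if its complement is a computably enumerable (c.e.)\ union of rational open balls. Ranges of computable paths are computable, and computable sets are effectively closed. The following conditions are c.e.: a computable set meets a given rational open set; a bounded effectively closed set is contained in a given rational open set; an effectively closed subset of $[0,1]$ has measure less than a given rational.

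\begin{defi}[\cite{ZR12}]
A curve belongs to $\IC_K$ if it is a computable compact set. It belongs to $\IC_R$ if it is the range of a computable path, to $\IC_M$ if this path can be chosen injective, and to $\IC_N$ if it can be chosen injective and of constant speed. The class $\IC_C$ consists of the curves in $\IC_M$ of computable length.
\end{defi}

Here $g$ has constant speed if $l(g|_{[0,t]})=t\cdot l(g)$ for all $t$. By \cite[Theorem 2.6]{ZR12}, every curve in $\IC_K$ of computable length is in $\IC_N$, which gives the first inclusion of \eqref{chain}.

\begin{defi}
Let $\IB$ be a class of curves, let $C\in\IC_K$ and let $z\in C$.
\begin{enumerate}[(1)]
\item $[\IB]$ is the union of all curves in $\IB$. The point $z$ \emph{separates} $C$ from $\IB$ if $z\notin[\IB]$.
\item $z$ is \emph{weakly random} on $C$ if it lies in no effectively closed subset of $C$ of length zero.
\item $z$ is \emph{weakly generic} on $C$ if it lies in no totally disconnected, effectively closed subset of $C$.
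\end{enumerate}
\end{defi}

On the unit segment, (2) and (3) are Kurtz randomness and weak $1$-genericity \cite{DH10}. There are only countably many effectively closed sets. Hence the weakly random points have full length in $C$, and the weakly generic points are comeager in $C$.

\begin{thm}\label{thm-main}\leavevmode
\begin{enumerate}[(1)]
\item Let $(\IA,\IB)$ be $(\IC_N,\IC_C)$ or $(\IC_M,\IC_N)$. There is a curve $C\in\IA$ such that the points separating $C$ from $\IB$ are exactly the weakly random points of $C$. In particular, $\HH(C\cap[\IB])=0$.
\item For every $C\in\IC_K$, the set $C\cap[\IC_C]$ has Hausdorff dimension one.
\item Let $(\IA,\IB)$ be $(\IC_R,\IC_M)$ or $(\IC_K,\IC_R)$. There is a curve $C\in\IA$ such that the points separating $C$ from $\IB$ are exactly the weakly generic points of $C$.
\item For every $C\in\IC_K$, each point separating $C$ from $\IC_M$ is weakly generic on $C$. The set $[\IC_K]\setminus[\IC_M]$ has Hausdorff dimension zero.
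\end{enumerate}
\end{thm}

Parts (1) and (3) strengthen Theorems 4.2 and 5.2--5.4 of \cite{ZR12}, and their proofs do not use those theorems. By (2), the exceptional set in (1) cannot have smaller dimension. By (4), no curve has separating points other than those found in (3).

We need some classical facts about a continuum $K\subseteq\IR^2$ of finite length; see \cite{AO17,Fal85,Mat95} and, for (F4), \cite{Nad92}.
\begin{enumerate}[(F1)]
\item $K$ is the range of a Lipschitz path, and any two of its points are joined by a curve in $K$.
\item If an open ball $B(x,r)$ with $x\in K$ does not contain $K$, then $\HH(K\cap B(x,r))\ge r$. For $\HH$-almost every $x\in K$ we have $\limsup_{r\to0}\HH(K\cap B(x,r))/2r\le1$.
\item Almost every line of a given direction meets $K$ in a finite set.
\item Every component of a closed proper subset $Y$ of $K$ meets the boundary of $Y$ relative to $K$.
\end{enumerate}

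\section{Covering Closed Sets by Computable Curves}\label{sec-cover}

All covering curves in this section are obtained by one construction. A \emph{cell} is a compact region $D$ bounded by a simple closed rational polygon, together with a rational segment $\sigma_D=[a,b]\subseteq\partial D$, $a\ne b$, called its \emph{base}. A \emph{refinement} of $D$ consists of finitely many disjoint cells $D_i\subseteq\inn D$, the \emph{children}, and a simple rational polygon $Q_D$ from $a$ to $b$. We require that $Q_D\setminus\{a,b\}\subseteq\inn D$ and that $Q_D\cap D_i$ is the base $\sigma_i$ of $D_i$.

A \emph{scheme} is a computable sequence of finite families $\DD_k$ of cells, with a refinement of each cell. The family $\DD_0$ has one member, and $\DD_{k+1}$ consists of the children of the cells in $\DD_k$. For $k\ge1$ the cells in $\DD_k$ have diameter less than $2^{-k}$. Let $P_0$ be the base of the first cell, and obtain $P_{k+1}$ from $P_k$ by replacing $\sigma_D$ with $Q_D$ for all $D\in\DD_k$.

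\begin{lem}\label{lem-scheme}
For every scheme there is an injective computable path $f$ with $l(f)=\lim l(P_k)$ whose range contains $\bigcap_k\bigcup\DD_k$. If $\sum_{D\in\DD_k}l(Q_D)=O(2^{-k})$, then this range is in $\IC_C$.
\end{lem}

\begin{proof}
By induction, $P_k$ is simple and meets each $D\in\DD_k$ exactly in its base. Choose injective piecewise linear parametrizations $f_k$ of $P_k$ such that the intervals $J_D=f_k^{-1}(\sigma_D)$, $D\in\DD_k$, have length at most $2^{-k}$, and such that $f_{k+1}=f_k$ outside these intervals. Then $f_j(J_D)\subseteq D$ for $j\ge k$. So $(f_k)$ converges effectively to a path $f$, whose range contains $\bigcap_k\bigcup\DD_k$.

Two different parameters do not lie in a common $J_D$ when $k$ is large. Since $f$ maps each $J_D$ into $D$, and maps the remaining parameters injectively to points outside all cells of $\DD_k$, it is injective. The $P_k$ are inscribed in $f$, and length is lower semicontinuous, so $l(f)=\lim l(P_k)$. The last claim follows from $0\le l(P_{k+1})-l(P_k)\le\sum_{D\in\DD_k} l(Q_D)$.
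\end{proof}

The next lemma produces the polygons $Q_D$. The term $-|\sigma_D|$ in its bound will make our length estimates telescope.

\begin{lem}\label{lem-route}
Let $D$ be a cell, let $D_i\subseteq\inn D$ be finitely many disjoint cells, and put $\Omega=D\setminus\bigcup\inn D_i$. Let $Z\subseteq\Omega$ be a compact set of finite length with finitely many components, containing the endpoints of $\sigma_D$ and of all $\sigma_i$. Suppose that the graph whose vertices are the components of $Z$ and whose edges are the $\sigma_i$ is connected. Then for every $\gamma>0$ there is a refinement with children $D_i$ such that
\[
l(Q_D)<2\HH(Z)+2\sum|\sigma_i|-|\sigma_D|+\gamma .
\]
\end{lem}

\begin{proof}
Call the endpoints of the bases \emph{terminals}, and write $\sigma_D=[a,b]$. By (F1), the terminals in a component of $Z$ can be joined within it by a finite tree of curves. Adding the $\sigma_i$ as further edges gives a finite connected graph of total length at most $L=\HH(Z)+\sum|\sigma_i|$. Choose a simple edge path from $a$ to $b$ and double all other edges. The resulting graph has an Euler trail from $a$ to $b$, of length at most $2L-|\sigma_D|$.

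Mark one traversal of each $\sigma_i$. The unmarked pieces of the trail are paths in $\Omega$ between distinct terminals. The boundary of $\Omega$ consists of disjoint simple closed polygons. So, at a total cost less than $\gamma$, we can replace these pieces by rational polygons with the same ends which otherwise run in $\inn\Omega$. We put them in general position, so that the only multiple points are finitely many transversal crossings. At a crossing, reverse the part of the trail between the two visits and cut off the two resulting corners. This removes the crossing, keeps every marked traversal up to orientation, and does not increase the length. After finitely many steps we have $Q_D$.
\end{proof}

We now prove two geometric lemmas which supply the children.

\begin{lem}\label{lem-small}
Let $F$ be a totally disconnected compact set with $\HH(F)<\mu$. Then $F$ is covered by the interiors of finitely many disjoint cells which meet $F$, have arbitrarily small diameters, and have total perimeter less than $4\mu$.
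\end{lem}

\begin{proof}
Cover $F$ by the interiors of finitely many small rational axis-parallel squares which meet $F$ and whose side lengths sum to less than $\mu$. We may assume that no two sides are collinear. As the size of the squares tends to zero, so does the largest diameter of a component of their union. Otherwise a Hausdorff limit of components would be a continuum in $F$. The outer boundary of each component is a simple closed polygon. Take the maximal regions bounded by these polygons, with arbitrary edges as bases.
\end{proof}

\begin{lem}\label{lem-rect}
Let $K$ be a continuum of finite length, let $U$ be open and let $\gamma>0$. There are finitely many disjoint rational rectangles $R_i\subseteq U$ of diameter less than $\gamma$ with the following properties. The long sides of $R_i$ miss $K$. Its short sides, of length $w_i$, are joined by a path in $K\cap R_i$. Finally,
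\[
\sum w_i<\gamma\qquad\text{and}\qquad\HH\Big((K\cap U)\setminus\bigcup\inn R_i\Big)<\gamma .
\]
\end{lem}

\begin{proof}
Let $u$ be a Lipschitz path with range $K$. Almost every $x\in K$ satisfies the density bound in (F2) and equals $u(t)$ for some $t\in(0,1)$ with $u'(t)\ne0$. Choose coordinates $(y_1,y_2)$ with origin $x$ in which $u'(t)$ is horizontal, and fix a small $\delta>0$. For all small $r$, the closed ball $B$ of radius $r$ about $x$ satisfies $\HH(K\cap B)<(2+\delta)r$. Also, a piece of $u$ crosses
\[
T=\{|y_1|\le(1-\delta)r,\ |y_2|\le\delta r\}\subseteq B
\]
from left to right. Hence $\HH((K\cap B)\setminus T)<3\delta r$. By (F2), no $y\in K$ has $|y|\le(1-4\delta)r$ and $|y_2|\ge5\delta r$.

It follows that $R=\{|y_1|\le(1-11\delta)r,\ |y_2|\le6\delta r\}$ lies in the interior of $B$, that its long sides miss $K$, and that $u$ joins its short sides. A nearby rational rectangle has the same properties, has short sides of length less than $13\delta r$, and its interior contains $K\cap B$ up to length $24\delta r$. By Vitali's covering theorem, finitely many disjoint such balls in $U$, of diameter less than $\gamma$, cover $K\cap U$ up to length $\gamma/2$. Their radii sum to at most $\HH(K)$ by (F2). It remains to take $24\delta\HH(K)<\gamma/2$.
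\end{proof}

For the next definition and two lemmas, fix a computable continuum $K$ of finite length and a totally disconnected, effectively closed set $E\subseteq K$. An algorithm sees $K$ only to finite precision, and a piece that looks like a segment may later turn out to consist of many strands. We therefore need a c.e.\ property of a cell which guarantees that the construction can be continued cheaply inside it, whatever appears later.

\begin{defi}
Let $D$ be a cell with base $[a,b]$ and $\partial D\cap E=\emptyset$.
\begin{enumerate}[(1)]
\item A \emph{patch} of $D$ is a finite union $X\subseteq D$ of segments such that $X$ contains $\{a,b\}\cup(K\cap\partial D)$, the set $X\cap E$ is finite, and $(K\cap D)\cup X$ is connected.
\item For rational $\eta>0$, the cell $D$ is \emph{$\eta$-tight} if its perimeter is less than $\eta$, or if there is a rational rectangle $R\subseteq D$ with side $[a,b]$ such that:
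\begin{enumerate}[(a)]
\item the base and the opposite side of $R$ lie on $\partial D$ and miss $K$;
\item the two remaining arcs $A\ni a$ and $B\ni b$ of $\partial D$ have total length less than $\eta$;
\item every point of the base has distance less than $\eta$ from $K\cap\inn R$.
\end{enumerate}
\end{enumerate}
\end{defi}

Tightness is a c.e.\ property. For (c), by compactness, it suffices to find finitely many small rational balls in $\inn R$ which meet $K$ and witness the condition.

\begin{lem}\label{lem-patch}
An $\eta$-tight cell $D$ which does not contain $K$ has a patch of length less than $3\eta$.
\end{lem}

\begin{proof}
By (F4), every component of $K\cap D$ meets $\partial D$. In the first case of the definition we take $X=\partial D$. In the second case, $(K\cap D)\cup A\cup B$ has at most two components, $K_A\supseteq A$ and $K_B\supseteq B$. If they coincide, take $X=A\cup B$. Otherwise, by (c), the open $\eta$-neighborhoods of $K_A\cap R$ and $K_B\cap R$ cover the base, and both meet it. So these two compact sets have distance less than $2\eta$. A shortest segment between them lies in $R$ and meets $K$ at most in its endpoints. Add it to $A\cup B$.
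\end{proof}

\begin{lem}\label{lem-refine}
Let $D$ have a patch $X$ of length less than $\mu$, and let $\delta>0$. Then $D$ has a refinement such that the interiors of the children $D_i$ cover $E\cap D$, each $D_i$ has diameter less than $\delta$ and is $\eta_i$-tight, $\sum\eta_i<\delta$, and
\[
l(Q_D)<2\sum|\sigma_i|-|\sigma_D|+2\mu .
\]
\end{lem}

\begin{proof}
Fix a small $\gamma>0$ and apply Lemma~\ref{lem-rect} to $U=(\inn D)\setminus X$.

\emph{Children of the first kind.} Let $R$ be one of the rectangles, and let $S$ be the union of its short sides, each of length $w$. For small $\rho>0$, the set $F$ of points of $E$ at distance at most $\rho$ from $S$ satisfies $\HH(F)<3w$. Cover $F$ by very small cells of total perimeter less than $12w$, using Lemma~\ref{lem-small}. After a slight translation they are in general position with respect to $\partial R$. Add to $R$ those which meet $S$, and fill in the holes. This gives a cell $D_R$.

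The added cells are close to $K\cap S$, so they lie strictly between the lines through the long sides of $R$. Thus both long sides remain on $\partial D_R$, and we take one as the base. The remaining two arcs of $\partial D_R$ have total length less than $14w$. They miss $E$, since their points are within $\rho$ of $S$ and are interior to none of the covering cells. The path joining the short sides shows that each point of the base has distance at most $w$ from $K\cap\inn R$. So $D_R$ is $\eta$-tight for some $\eta<15w$. If the covering cells are small enough, the $D_R$ are disjoint, lie in $U$, and have diameter less than $2\gamma$.

\emph{Children of the second kind.} The set $(E\cap D)\setminus\bigcup D_R$ is compact. It has length less than $\gamma$, because $(K\cap D)\setminus U\subseteq X$ and $X\cap E$ is finite. By Lemma~\ref{lem-small}, cover it by small cells in $(\inn D)\setminus\bigcup D_R$ of total perimeter less than $4\gamma$. Their boundaries miss $E$, and they are tight by the first case of the definition. For all children together we can take $\sum\eta_i<20\gamma$.

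\emph{The polygon.} The \emph{ends} of a child of the first kind are its arcs $A$ and $B$. The only end of a child of the second kind is its boundary. Put $G=(K\cap D)\cup X$, and let $Z$ be the union of $G\setminus\bigcup\inn D_i$ and all ends. Then $\HH(Z)\le\HH(X)+21\gamma$.

The continuum $G$ meets $\partial D_i$ only in the ends of $D_i$. By (F4), every component of $Z$ contains an end, unless there are no children and $Z=G$. So $Z$ has finitely many components. The graph in Lemma~\ref{lem-route} is connected. Otherwise we could divide the components into two groups with no edge between them, add each $D_i$ to the group containing its ends, and so disconnect $G\cup\bigcup D_i$. This is impossible, as each $D_i$ meets $G$. Lemma~\ref{lem-route} now gives
\[
l(Q_D)<2\HH(X)+2\sum|\sigma_i|-|\sigma_D|+43\gamma ,
\]
and all claims follow when $\gamma$ is small.
\end{proof}

\begin{thm}\label{thm-cover}
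Let $K\subseteq\IR^2$ be a computable continuum of finite length, and let $E\subseteq K$ be totally disconnected and effectively closed. For every $\varepsilon>0$, the set $E$ lies on a curve in $\IC_M$ of length at most $2\HH(K)+\varepsilon$.
\end{thm}

\begin{proof}
Fix a rational $\tau$ with $0<18\tau<\varepsilon$. We build a scheme in which the interiors of the cells of $\DD_k$ cover $E$. Each $D\in\DD_k$ carries a rational $\eta_D$ and has a patch of length less than $3\eta_D$, and $\sum_{D\in\DD_k}\eta_D\le\tau2^{-k}$.

The first cell is a rectangle which contains $K$ in its interior and has a very short base very close to $K$. Its patch is the base together with a shortest segment from the base to $K$. Given $\DD_k$, search for refinements as in Lemma~\ref{lem-refine} with $\mu=3\eta_D$. Take $\delta$ so small that the new cells have diameter less than $2^{-k-1}$ and less than that of $K$, and that their tightness parameters sum to at most $\tau2^{-k-1}$. All conditions on the refinements are c.e., so the search succeeds. Lemma~\ref{lem-patch} provides the new patches. Notice that the algorithm never has to find a patch.

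Put $S_k=\sum_{D\in\DD_k}|\sigma_D|$. Then
\[
l(P_{k+1})-l(P_k)=\sum_{D\in\DD_k}\big(l(Q_D)-|\sigma_D|\big)\le2S_{k+1}-2S_k+6\tau2^{-k},
\]
so $l(P_k)\le2S_k+12\tau$. The patch of $D$ and $K\cap D$ together connect the endpoints of $\sigma_D$. Hence $|\sigma_D|\le\HH(K\cap D)+3\eta_D$, and $S_k\le\HH(K)+3\tau$. Thus $l(P_k)\le2\HH(K)+18\tau$, and Lemma~\ref{lem-scheme} applies.
\end{proof}

\begin{cor}\label{cor-dimzero}
The points outside $[\IC_M]$ which lie on a curve of $\IC_K$, or on any computable path of finite length, form a set of Hausdorff dimension zero.
\end{cor}

\begin{proof}
By countable stability it suffices to consider one computable continuum $K$ of finite length. Fix rationals $s,\varepsilon>0$, and enumerate the pairs consisting of a coordinate axis and a rational open interval on it. For the $j$-th pair, $j\ge1$, search for a rational line perpendicular to the axis through the interval, and for finitely many rational open balls which cover its intersection with $K$ and have radii satisfying $\sum r^s<\varepsilon2^{-j}$. The search succeeds by (F3), since the same balls work for all nearby parallel lines.

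Let $U$ be the union of all these balls. The effectively closed set $K\setminus U$ misses a dense family of horizontal lines and a dense family of vertical lines, so it is totally disconnected. Theorem~\ref{thm-cover} gives $K\setminus[\IC_M]\subseteq U$. As $s$ and $\varepsilon$ are arbitrary, the dimension is zero.
\end{proof}

The same proof works with any computable gauge function in place of $r^s$. We close the section with two ways of obtaining covering curves of computable length.

\begin{prop}\label{prop-null}
Let $C$ be the range of an injective computable Lipschitz path $f$. If $E\subseteq C$ is effectively closed and $\lambda(f^{-1}(E))=0$, then $E$ lies on a curve in $\IC_C$.
\end{prop}

\begin{proof}
Let $\Lambda$ be a rational Lipschitz constant of $f$. We have $\HH(E)=0$, so $E$ is totally disconnected. We build a scheme whose cells cover $E$ by their interiors. For $k\ge1$ we require that the cells of $\DD_k$ have smaller diameter than $C$, that their total perimeter is less than $2^{-k}$, that $\Lambda\cdot\lambda(f^{-1}(\bigcup\DD_k))<2^{-k}$, and that $\sum_{D\in\DD_k}l(Q_D)<6\cdot2^{-k}$. These conditions are c.e., so we only have to show that each step is possible.

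Children satisfying the first three conditions exist by Lemma~\ref{lem-small}, and they meet $C$. The polygon in the first cell is arbitrary. For $D\in\DD_k$ with $k\ge1$, the set
\[
Z=\Big((C\cap D)\cup\partial D\cup\bigcup\partial D_i\Big)\setminus\bigcup\inn D_i
\]
is connected by (F4). Since $\HH(C\cap\bigcup\DD_k)<2^{-k}$, Lemma~\ref{lem-route} gives the fourth condition. Now apply Lemma~\ref{lem-scheme}.
\end{proof}

\begin{prop}\label{prop-dimone}
For every computable continuum $K$, the set $K\cap[\IC_C]$ has Hausdorff dimension one.
\end{prop}

\begin{proof}
Fix $m\ge2$. We use the maximum norm, and take as cells rational axis-parallel squares with the bottom side as base. Call a square with centre $x$ and radius $r$ \emph{centred} if $K$ has a point at distance less than $r'=r/(4m+4)$ from $x$. Start with a small centred square which does not contain $K$.

Since $K$ is connected, in such a square it has points at distance exactly $4jr'$ from $x$ for $j=1,\dots,m$. We can therefore find $m$ centred children of radius $r'$ at mutual distance greater than $r'$. Let $Z$ consist of the boundaries of the square and its children, together with a vertical segment from the base of each child down to the next boundary. Lemma~\ref{lem-route} gives $l(Q_D)<(4m+22)r$.

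We obtain a scheme with $\sum_{D\in\DD_k}l(Q_D)=O(4^{-k})$. By Lemma~\ref{lem-scheme}, the Cantor set $\bigcap_k\bigcup\DD_k\subseteq K$ lies on a curve in $\IC_C$. Giving each square of $\DD_k$ the mass $m^{-k}$ shows that it has dimension at least $\log m/\log(4m+4)$. Let $m\to\infty$. The upper bound holds because $\IC_C$ is countable.
\end{proof}

\section{Almost Everywhere Separation and Length-Normalized Curves}\label{sec-normal}

A real number is \emph{left computable} if it is the limit of an increasing computable sequence of rationals. The length of a computable path is left computable whenever it is finite. For left computable $\alpha$ and $\beta$, we say that $\alpha$ is \emph{Solovay reducible} to $\beta$, written $\alpha\le_S\beta$, if there is a constant $c$ such that from each rational $q<\beta$ we can compute a rational $q'<\alpha$ with $\alpha-q'\le c(\beta-q)$. If $\alpha\le_S\beta$ and $\beta$ is computable, then $\alpha$ is computable. If $\alpha\le_S\beta$ and $\alpha$ is Martin-L\"of random, then so is $\beta$ \cite{DH10}.

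\begin{thm}\label{thm-solovay}
For every left computable $\alpha>0$ there is a curve $\Gamma_\alpha\in\IC_N$ of length $\alpha$, with bi-Lipschitz normalized parametrization, which has the following property. If $g$ is a computable path of finite length and $\HH(\Gamma_\alpha\cap\rang(g))>0$, then $\alpha\le_S l(g)$.
\end{thm}

\begin{proof}
We use a Koch-type curve whose angles encode the approximation of $\alpha$. We identify the plane with the complex numbers and put $\theta=1/100$. Let $(l_n)$ be a strictly increasing computable sequence of rationals with limit $\alpha$ and $l_0>\alpha\cos\theta$. Define $\theta_j\in(0,\theta)$ by $\cos\theta_j=l_{j-1}/l_j$, and $\rho_n>0$ by $\rho_n^2=\sum_{j>n}\theta_j^2$. From $\prod\cos\theta_j=l_0/\alpha$ and $l_j-l_{j-1}=l_j(1-\cos\theta_j)$ we get
\begin{equation}\label{eq-rho}
\rho_n^2\le2\theta^2\qquad\text{and}\qquad\alpha-l_n\le\alpha\rho_n^2/2 .
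\end{equation}
Let $w_j(t)=1$ if the $j$-th digit of $t$ in base $4$ is $0$ or $3$, and $w_j(t)=-1$ otherwise. Put
\[
\Theta_n=\sum_{j\le n}\theta_jw_j,\qquad f_n(t)=l_n\int_0^te^{i\Theta_n}.
\]
An \emph{$n$-interval} is an interval $[j4^{-n},(j+1)4^{-n}]\subseteq[0,1]$. We have $f_n'-f_{n-1}'=il_ne^{i\Theta_{n-1}}w_n\sin\theta_n$, which has integral zero on each $(n-1)$-interval. So $\|f_n-f_{n-1}\|\le\alpha\theta4^{-n}$. The limit $f$ is computable, and $\|f-f_n\|\le\alpha\theta4^{-n}/3$. Since $\Theta_n$ converges in $L^2$ to a function $\Theta$, we have $f'=\alpha e^{i\Theta}$ almost everywhere.

The values of $\Theta_n$ on adjacent $n$-intervals differ by at most $2\theta$, because the digits $3$ and $0$ have the same sign. If $4^{-n}\le t-s<4^{-n+1}$, then $[s,t]$ is covered by five consecutive $n$-intervals at most. Therefore
\[
|f(t)-f(s)|\ge\big(l_n\cos8\theta-2\alpha\theta/3\big)(t-s)\ge0.9\,\alpha(t-s).
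\]
So $f$ is bi-Lipschitz, and $\Gamma_\alpha=\rang(f)$ is in $\IC_N$ and has length $\alpha$.

We next show that the direction of $f$ varies on every large subset of an $n$-interval $I$. If $B$ has density at least $23/24$ in $I$, then for every complex number $u$,
\begin{equation}\label{eq-anti}
\int_{B\cap I}|e^{i\Theta}-u|^2\ge\frac{\rho_n^2|I|}{384}.
\end{equation}
Indeed, for the uniform probability on $I$, the function $Y=\Theta-\Theta_n$ is a sum of independent symmetric signs with coefficients $\theta_j$. Its second moment is $\rho_n^2$, and its fourth moment is at most $3\rho_n^4$. The Paley--Zygmund inequality gives $|Y|\ge\rho_n/2$ with probability at least $3/16$. By \eqref{eq-rho}, $|Y|>1$ has probability at most $2\theta^2$. Hence each of the events $\rho_n/2\le Y\le1$ and $\rho_n/2\le-Y\le1$ has probability greater than $1/12$. The values of $e^{i\Theta}$ on the two events are at least $\rho_n/2$ apart. So $|e^{i\Theta}-u|\ge\rho_n/4$ throughout one of them, and \eqref{eq-anti} follows.

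Now let $g$ be as in the statement. Put $\beta=l(g)$, and let $G:[0,\beta]\to\IR^2$ be the reparametrization of $g$ by arc length. The compact set $A_0=G^{-1}(\Gamma_\alpha)$ has positive measure. The function $h=f^{-1}\circ G$ is Lipschitz on $A_0$, and we extend it to a Lipschitz function on $[0,\beta]$. At almost every point of $A_0$ we have $|G'|=1$, and hence $h'\neq0$. Since $h'=0$ almost everywhere on the preimage of a null set, the chain rule applies almost everywhere on $A_0$. It gives $h'=\pm1/\alpha$ and $G'=\pm e^{i\Theta\circ h}$.

Fix a sign which occurs on a set of positive measure. For some $j$, on a subset of positive measure, all difference quotients of $h$ with increments less than $1/j$ have this sign. Choose a compact part $A$ of this subset with positive measure and diameter less than $1/j$. Then $h$ is strictly monotone on $A$, and $B=h(A)$ has positive measure. By the Lebesgue density theorem there is $n_0$ with $2\cdot4^{-n_0}\le\lambda(B)/4$ such that, for all $n\ge n_0$, the $n$-intervals in which $B$ has density at least $23/24$ have total length at least $\lambda(B)/2$.

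The reduction works as follows. Given a rational $q<\beta$, search for a polygon inscribed in $g$, with rational parameters and of length greater than $q$. If it has $m$ edges, output $l_n$ for $n=n_0+m$.

To verify this, let $J_1,\dots,J_m$ be the corresponding subintervals of $[0,\beta]$. Let $v_j=\int_{J_j}G'$, and choose a unit vector $u_j$ with $v_j=|v_j|u_j$. Then
\[
\sum_j\int_{J_j}|G'-u_j|^2=2\sum_j(|J_j|-|v_j|)<2(\beta-q).
\]
We transfer the part of these integrals over $A$ to $B$ by means of $h$. Since $h$ is monotone on $A$, there is a step function $\psi$ on $[0,1]$ with fewer than $m$ jumps such that $\int_B|e^{i\Theta}-\psi|^2<2(\beta-q)/\alpha$. The $n$-intervals containing a jump have total length at most $2m4^{-n}\le\lambda(B)/4$. So \eqref{eq-anti} applies, with $u$ the value of $\psi$, on intervals of total length at least $\lambda(B)/4$. Together with \eqref{eq-rho} this gives
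\[
\alpha-l_n\le\frac{\alpha\rho_n^2}{2}<\frac{1536}{\lambda(B)}(\beta-q).\qedhere
\]
\end{proof}

\begin{cor}\label{cor-solovay}
Let $\alpha$ and $\beta$ be positive left computable numbers.
\begin{enumerate}[(1)]
\item If $\alpha$ is not computable, then $\Gamma_\alpha$ meets every computable path of computable length in a set of length zero.
\item If $\alpha$ is Martin-L\"of random, then almost every point of $\Gamma_\alpha$ lies only on computable paths of infinite or Martin-L\"of random length.
\item Let $\IC_N(\alpha)$ consist of the curves in $\IC_N$ whose length is Solovay reducible to $\alpha$. If $\alpha\le_S\beta$, then $\IC_N(\alpha)\subseteq\IC_N(\beta)$. Otherwise, almost every point of $\Gamma_\alpha$ separates it from $\IC_N(\beta)$.
\end{enumerate}
\end{cor}

\begin{proof}
Use Theorem~\ref{thm-solovay}, the transitivity of $\le_S$, and the fact that there are only countably many computable paths.
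\end{proof}

Making the length complicated is not enough to separate $\IC_M$ from $\IC_N$, because a curve in $\IC_N$ may itself have any left computable length. We use instead that a path of constant speed cannot become longer in one place without becoming longer everywhere. We add small waves to a graph, on one short interval at a time. The path must then either miss most of the wave or raise its speed by a fixed amount, and it can do the latter only a bounded number of times.

\begin{thm}\label{thm-graph}
There is a computable $C^1$ function $F:[0,1]\to\IR$ with $|F'|\le1$ whose graph meets every computable path of constant speed in a set of length zero.
\end{thm}

\begin{proof}
For a path $g=(X,Y)$ put $E_g=\{x:(x,F(x))\in\rang(g)\}$. It suffices to show that $\lambda(E_g)=0$ when $g$ is computable, has constant speed, and has length at least $1$. Indeed, a shorter nonconstant path can be run forwards and backwards several times.

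Fix an effective list of programs for possibly partial paths in which every program occurs infinitely often. A program outputs rational polygonal approximations $g_n$ with error at most $2^{-n}$. For $k\ge1$ we meet the requirement
\[
R_k:\quad\text{if the $k$-th program computes a path $g$ of constant speed $l\in[1,k]$, then $\lambda(E_g)\le5/k$.}
\]

\emph{Parameters.} Put $a_1=1/2$ and
\[
\eta_k=\frac{a_k}{72k^3},\qquad\varepsilon_k=\frac{\eta_k^2}{8k^4},\qquad a_{k+1}=\frac{\eta_k}{2}.
\]
Then $\sum a_k\le1$ and $\sum_{j>k}a_j\le\eta_k$. Choose computably integers $N_k\ge k(k/\varepsilon_k+N_1+\dots+N_{k-1})$, and divide $[0,1]$ into $N_k$ equal intervals.

Let $\phi$ be the $1$-periodic function which takes the values $0,1,-1,0$ at $0,\frac14,\frac34,1$ and is linear in between. It is uniformly distributed on $[-1,1]$. A \emph{wave} for $R_k$ on one of its intervals $I$ is the function equal to $a_k\phi(\nu x)$ on $I$ and to $0$ elsewhere, where $\nu$ is a multiple of $N_k$.

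Each $R_k$ inserts at most one wave on each of its intervals. At stage $s$ at most one wave is inserted, by the least $R_k$ that is ready, and it has $\nu\ge2^s$. Let $F$ be the integral from $0$ of the sum of all waves, and let $F_s$ be the same for the waves inserted up to stage $s$. Then $\|F-F_s\|\le2^{-s}$, so $F$ is computable. The waves of $R_k$ add up to a continuous function bounded by $a_k$. So $F\in C^1$ and $|F'|\le1$.

\emph{Strategy for $R_k$.} We omit the index from $a,\eta,\varepsilon,N$. For a dyadic interval $J=[t,t']$ put $u_J=(g(t')-g(t))/|J|$. The strategy keeps a number $q$, initially $0$, and treats its intervals $I$ one after another.
\begin{enumerate}[1.]
\item Search for $n$ with $k2^{-n}<|I|$, and for a family of dyadic intervals $J$ of length $2^{-n}$ with $|u_J|>q$, of total length greater than $1-|I|/(4k^2)$. Call these $J$ \emph{good}.
\item Insert a wave on $I$. Take $\nu\ge2^n$ so large that the current sum of the waves of $R_1,\dots,R_{k-1}$ varies by at most $\eta$ on intervals of length $1/\nu$.
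\item Wait until one of the following events is observed:
\begin{enumerate}[(a)]
\item $\lambda(E_g\cap I)<|I|/k$;
\item $\lambda(X^{-1}(3I))>k|I|$, where $3I$ is the open concentric interval of triple length;
\item $l(g)>q+\varepsilon$, in which case $q$ is increased by $\varepsilon$;
\item some $R_j$ with $j<k$ inserts a new wave.
\end{enumerate}
Then pass to the next interval.
\end{enumerate}
Events (b) and (c) are c.e. Event (a) refers to the final $F$, but it can be recognized during the construction. It holds if and only if, for some $s$ and $j$, the set of $x\in I$ for which $(x,F_s(x))$ has distance at most $2^{-s}+2^{-j}$ from $\rang(g_j)$ has measure less than $|I|/k$.

\emph{Verification.} Suppose that $g$ has constant speed $l\in[1,k]$. Then $q<l$ at all times. The dyadic difference quotients converge almost everywhere to $g'$, and $|g'|=l$. So Step 1 always ends. Step 2 is delayed only finitely often.

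Suppose that Step 3 never ends for some $I$. Then (b), (c) and (d) fail. Let $T$ be the set of $t$ for which $g(t)$ lies on the graph of $F|_I$, so that $E_g\cap I=X(T)$. Almost everywhere on $T$ we have $Y'=F'(X)X'$, and hence $|X'|\ge1/\sqrt2$. As $X$ is $k$-Lipschitz, null subsets of $T$ can be ignored. The part of $T$ outside the good intervals contributes at most $|I|/(4k)$ to $\lambda(X(T))$.

Let $J$ be good. Since (c) fails,
\[
\int_J|g'-u_J|^2=(l^2-|u_J|^2)|J|\le2k\varepsilon|J| .
\]
So the points $t\in J$ with $|g'(t)-u_J|>\eta$ contribute at most $2k^2\varepsilon|J|/\eta^2$. At the other points of $T\cap J$, writing $u_J=(u_1,u_2)$, we have $|u_1|\ge1/2$ and $|u_2-F'(X(t))u_1|\le2\eta$. Thus
\[
|F'(X(t))-u_2/u_1|\le4\eta .
\]
Since (d) fails, on each period of our wave $F'(x)$ differs from $a\phi(\nu x)$ plus a constant by at most $2\eta$. So the displayed inequality confines $X(t)$ to a fraction at most $6\eta/a$ of each period. The periods meeting the interval $X(J)$ have total length at most $k|J|+2/\nu\le3k|J|$. Hence these points contribute at most $18k\eta|J|/a$.

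Every good $J$ which meets $T$ lies in $X^{-1}(3I)$. Since (b) fails, these $J$ have total length at most $k|I|$. Altogether,
\[
\lambda(E_g\cap I)\le\frac{|I|}{4k}+k|I|\Big(\frac{2k^2\varepsilon}{\eta^2}+\frac{18k\eta}{a}\Big)=\frac{3|I|}{4k}.
\]
So (a) is eventually observed, a contradiction.

Therefore all $N$ intervals are treated. Event (b) can hold for at most $3N/k$ of them, since each point lies in at most three intervals $3I$. Events (c) and (d) end at most $k/\varepsilon+N_1+\dots+N_{k-1}\le N/k$ waits. All other intervals satisfy (a). Hence $\lambda(E_g)\le5/k$.
\end{proof}

The derivative in Theorem~\ref{thm-graph} cannot be H\"older continuous. If it were, the difference quotients of $F$ would converge effectively. Then $F'$ would be computable, and the graph would belong to $\IC_C$.

\section{Separation at All Weakly Generic Points}\label{sec-fold}

Both remaining curves are limits of folded polygons. For rationals $0<x<y<1$ and $d=y-x$, the \emph{fold} of $[x,y]$ is the map $\pi:[0,1]\to[0,1]$ which runs from $0$ to $y$, back to $x$, and on to $1$, with slopes $\pm(1+2d)$. It satisfies $\|\pi-\id\|\le2d$.

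We build simple rational polygons $P_s$ with constant speed parametrizations $p_s$, starting from a segment. At stage $s$ we choose a map $\pi_s$, which is either a fold of an interval of length $d_s$ or the identity, in which case $d_s=0$. We also choose a positive rational $\delta_s\le2^{-s}$, at most half of the previous one, so small that
\begin{equation}\label{eq-tube}
|p_s(t)-p_s(t')|\le2\delta_s\ \Longrightarrow\ |t-t'|<2^{-s}.
\end{equation}
If $\pi_s=\id$, put $P_{s+1}=P_s$. Otherwise $p_s\circ\pi_s$ traces a part of $P_s$ three times. By moving the second and third passes slightly to one side, we find a simple rational polygon $P_{s+1}$ with
\[
\|p_{s+1}-p_s\circ\pi_s\|\le\delta_s/2\qquad\text{and}\qquad l(P_{s+1})\le(1+2d_s)l(P_s)+2^{-s}.
\]

\begin{lem}\label{lem-fold}
Suppose that this construction is computable and $\sum d_s<\infty$. Then $(p_s)$ converges uniformly to an injective Lipschitz path $p$ with range in $\IC_K$. Moreover, there are continuous maps $\Pi_s:[0,1]\to[0,1]$ fixing $0$ and $1$ such that
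\[
\Pi_s=\pi_s\circ\Pi_{s+1},\qquad\|\Pi_s-\id\|\to0,\qquad\|p-p_s\circ\Pi_s\|\le\delta_s .
\]
\end{lem}

\begin{proof}
The lengths $l(P_s)$ are bounded by some $L$, and $\|p_{s+1}-p_s\|\le\delta_s+2Ld_s$. So $p$ exists and is $L$-Lipschitz. The maps $\pi_s\circ\dots\circ\pi_n$ have the common Lipschitz constant $\prod(1+2d_j)$. Hence they converge uniformly, as $n\to\infty$, to a map $\Pi_s$ with $\|\Pi_s-\id\|\le2\sum_{j\ge s}d_j$. Also $\|p-p_s\circ\Pi_s\|\le\sum_{j\ge s}\delta_j/2\le\delta_s$.

If $p(t)=p(t')$, then \eqref{eq-tube} gives $|\Pi_s(t)-\Pi_s(t')|<2^{-s}$ for all $s$, so $t=t'$. Finally, $\rang(p)$ is within Hausdorff distance $2^{-s}$ of $P_s$.
\end{proof}

A path inside a folded curve has to follow the folds. In the first construction we place a fold where a given path is already committed not to turn back.

\begin{thm}\label{thm-K}
There is a curve $C\in\IC_K$ which contains the range of no nonconstant computable path.
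\end{thm}

\begin{proof}
List the programs for paths. At stage $s$, let $g_n$ be the last approximation produced within $s$ steps by the $e$-th program, if there is one, and put
\[
W_s(t)=\{z\in[0,1]:|g_n(t)-p_s(z)|\le2^{-n}+2^{-s}\}.
\]
A \emph{witness} for $e$ at stage $s$ is a quadruple of rationals $0\le u<v\le1$ and $0<x<y<1$, with $y-x<2^{-e}$, such that:
\begin{enumerate}[(i)]
\item $W_s(u)\subseteq[0,x)$ and $W_s(v)\subseteq(y,1]$;
\item there are no $u\le t_1\le t_2\le v$ with $y\in W_s(t_1)$ and $x\in W_s(t_2)$.
\end{enumerate}
This is decidable, since $g_n$ and $p_s$ are piecewise linear with algebraic coefficients. At stage $s$, take the least $e\le s$ which has not yet acted and has a witness among the first $s$ quadruples. Let it \emph{act} by folding $[x,y]$. If there is no such $e$, put $\pi_s=\id$. Then $\sum d_s<\infty$, and we take $C=\rang(p)$.

Suppose that the $e$-th program computes a nonconstant path $g$ in $C$. Then $h=p^{-1}\circ g$ is continuous, and $\Pi_s(h(t))\in W_s(t)$ for all $t$. Replacing $g$ by its reversal if necessary, we may assume that $h(t)<h(t')$ for some $t<t'$.

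If $e$ acts at stage $s$, then by (i) the point $\Pi_{s+1}(h(u))$ precedes both turning points of $\pi_s$, and $\Pi_{s+1}(h(v))$ follows both. So on $[u,v]$ the function $\Pi_s\circ h$ takes the value $y$ and later the value $x$. This contradicts (ii). Thus $e$ never acts.

Choose $u_0<v_0$ such that $x_0=h(u_0)$ and $y_0=h(v_0)$ satisfy $0<y_0-x_0<2^{-e}$, and such that $x_0<h<y_0$ on $(u_0,v_0)$. By compactness,
\[
m=\max\{h(t_1)-h(t_2):u_0\le t_1\le t_2\le v_0\}<y_0-x_0 .
\]
Take rationals $x_0<x<y<y_0$ with $y-x>m$, and rationals $u<v$ in $[u_0,v_0]$ with $h(u)<x$ and $h(v)>y$. Since $p_s\to p$ uniformly and $p^{-1}$ is uniformly continuous, $W_s(t)$ shrinks to $h(t)$ uniformly in $t$. So this quadruple is a witness at all large stages, and $e$ eventually acts. This is a contradiction.
\end{proof}

For the second construction we keep a computable parametrization by retracing, in advance, every interval that may later be folded. This device comes from \cite{GLM11,ZR12}. We diagonalize against the effective local connectivity of injective computable paths (cf.\ \cite{DM12}).

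\begin{thm}\label{thm-R}
There is a curve $C\in\IC_R$ which contains no curve of $\IC_M$.
\end{thm}

\begin{proof}
An injective computable path and its inverse have computable moduli of continuity. So every curve in $\IC_M$ has a computable \emph{modulus} $\varphi$: two of its points at distance less than $2^{-\varphi(n)}$ bound a subcurve of diameter less than $2^{-n}$. Let $(\varphi_e)$ list the partial computable functions on the natural numbers. Let $(e_s,z_s)$, for even $s$, list every pair of an index and a rational in $(0,1)$ infinitely often.

At each stage we keep a finite family of closed rational intervals in $(0,1)$, called \emph{sites}. Any two are disjoint, or one lies in the interior of the other. The \emph{tour} of the family runs from $0$ to $1$, but traverses each maximal site three times: forwards, backwards and forwards. In each traversal the smaller sites are treated recursively in the same way. We keep a rational piecewise linear parametrization $\kappa_s$ of the tour, with total variation $V_s\ge1$. Initially there are no sites and $\kappa_0=\id$.

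\emph{Even stage $s$.} Put $\pi_s=\id$. Add a site $J_s=[x,y]$ within $2^{-s}$ of $z_s$ which contains no endpoint of an existing site. Obtain $\kappa_{s+1}$ by replacing each crossing of $J_s$ by three crossings in the same time interval. Take $J_s$ so short that $p_s(J_s)$ has diameter less than $2^{-s}$ and $V_{s+1}\le(1+2^{-s})V_s$. Choose $n_s$ with $|p_s(x)-p_s(y)|>3\cdot2^{-n_s}$, and take $\delta_s\le2^{-n_s}$.

\emph{Odd stage $r$.} Find the least even $s<r$ which has not been served and for which $\varphi_{e_s}(n_s)$ converges within $r$ steps. If there is none, put $\pi_r=\id$ and change nothing. Otherwise \emph{serve} $s$: let $\pi_r$ fold one current copy $J$ of $J_s$, and take $2\delta_r<2^{-\varphi_{e_s}(n_s)}$. Delete the site $J$, and replace each other site by the components of its preimage under $\pi_r$, which are its new \emph{copies}. A site inside $J$ gets three copies, and every other site gets one. The map $\pi_r$ carries the new tour to the old one, because the three laps of $\pi_r$ over $J$ replace the three traversals of $J$. So we can choose $\kappa_{r+1}$ with $\pi_r\circ\kappa_{r+1}=\kappa_r$. Then $V_{r+1}=V_r/(1+2d_r)$.

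Since $V_s\ge1$, we have $\prod(1+2d_s)\le\prod(1+2^{-s})<\infty$. So Lemma~\ref{lem-fold} applies, and we put $C=\rang(p)$. At every stage
\[
\|p_{s+1}\circ\kappa_{s+1}-p_s\circ\kappa_s\|\le2^{-s},
\]
and $p_s\circ\kappa_s$ has range $P_s$. Hence $C\in\IC_R$.

Suppose that a subcurve $p(I)$ has the modulus $\varphi_e$. Choose a rational $z$ in the interior of $I$ and a large even $s$ with $(e_s,z_s)=(e,z)$. Then $s$ is served at some stage $r$, by folding a copy $[x',y']$ of $J_s=[x,y]$. The map $\pi_s\circ\dots\circ\pi_{r-1}$ sends $\{x',y'\}$ onto $\{x,y\}$. There are $\xi_1<\xi_2<\xi_3$ with
\[
\Pi_r(\xi_1)=\Pi_r(\xi_3)=x',\qquad\Pi_r(\xi_2)=y' .
\]
As $\Pi_s(\xi_i)\in J_s$ and $s$ is large, all $\xi_i$ lie in $I$. Lemma~\ref{lem-fold} gives
\[
|p(\xi_1)-p(\xi_3)|\le2\delta_r<2^{-\varphi_e(n_s)},\qquad|p(\xi_1)-p(\xi_2)|\ge|p_s(x)-p_s(y)|-2\delta_s>2^{-n_s}.
\]
This contradicts the choice of $\varphi_e$.
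\end{proof}

We can now put the results together. We use that the intersection of two curves in $\IC_K$ is effectively closed.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Part (2) is Proposition~\ref{prop-dimone}. Part (4) follows from Theorem~\ref{thm-cover} and Corollary~\ref{cor-dimzero}.

For (1), let $C$ be $\Gamma_\alpha$ with $\alpha$ not computable, or the graph of Theorem~\ref{thm-graph}, respectively. Then $C$ meets each curve of $\IB$ in an effectively closed set of length zero. So all weakly random points are separating. Both curves have computable bi-Lipschitz parametrizations. By Proposition~\ref{prop-null}, all their other points belong to $[\IC_C]\subseteq[\IB]$.

For (3), let $C$ be the curve of Theorem~\ref{thm-R} or Theorem~\ref{thm-K}, respectively. Let $B\in\IB$, and let $g$ be a computable parametrization of $B$, injective if $\IB=\IC_M$. Suppose that $C\cap B$ contains a continuum. This is a subcurve of $B$, so it contains an uncountable relatively open subset $V$ of $B$. The open set $g^{-1}(V)$ then contains a closed rational interval on which $g$ is not constant. The restriction of $g$ to this interval contradicts the choice of $C$. Hence $C\cap B$ is totally disconnected, and all weakly generic points are separating. By (4), all other points belong to $[\IC_M]\subseteq[\IB]$.
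\end{proof}

\end{document}
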